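\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{The Galois module structure of\\ special Riemann-Roch spaces}
\author{Claude}
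\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs of $k[G]$-modules occur as $H^0$ and $H^1$ of an equivariant line bundle on a curve with an action of a finite group $G$. The characteristic is arbitrary and the action may be wildly ramified. The gonality of the curve is assumed to be large compared with the order of $G$, the degree of the different and the size of the modules. In the weakly ramified case we show that the equivariant Riemann-Roch formula in $K_0(k[G])$ gives the only obstruction, and that each possible pair occurs on an irreducible locus of codimension $\dim\Hom_G(H^1,H^0)$. We also show that every $k[G]$-module is a Riemann-Roch space, and we give a variant over perfect fields.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth, projective, connected curve over an algebraically closed field $k$, let $G$ be a finite group of automorphisms of $X$, and let $\pi:X\to Y=X/G$ be the quotient map, with ramification divisor $R$. Given a $G$-equivariant line bundle $\cL$ on $X$, we would like to know the isomorphism classes of the $k[G]$-modules $H^0(X,\cL)$ and $H^1(X,\cL)$. The twists
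\[\cL_M:=\cL\otimes\pi^*M,\qquad M\in J:=\Pic^0(Y),\]
all have the same local structure and the same equivariant Euler characteristic. When $\cL_M$ is special, its cohomology nevertheless depends on $M$. The problem is thus to say which pairs of modules occur, and for how many $M$.

The Euler characteristic has been computed in increasing generality by Chevalley and Weil \cite{CW}, Kani \cite{Ka}, Nakajima \cite{Na} and K\"ock \cite{Ko}, and over perfect fields by Fischbacher-Weitz and K\"ock \cite{FK}. For weakly ramified covers, and under a congruence condition on $\cL$, the formulae of \cite{Ko,FK} hold in the Grothendieck group $K_0(k[G])$ of projective modules, so they determine $H^0$ when $H^1=0$. Bleher and Wood \cite{BW} treat divisors of large degree for groups with cyclic Sylow subgroups. Joyner and Traves \cite{JT} asked which modular representations arise as Riemann-Roch spaces, and Garnek \cite{Ga} showed that the cohomology of $G$-curves usually involves infinitely many indecomposable modules.

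Without a group, special line bundles are the subject of Brill-Noether theory \cite{ACGH}. Its dimension theorem extends to the twists of a general vector bundle on a general curve (see \cite{HHN} for an account). It fails for particular bundles \cite{Ra}, and $\pi_*\cL$ is far from general. Invariant divisors on complex Galois covers are studied in \cite{KZ}. Doan and Walpuski \cite{DW}, following Wendl, develop an equivariant Brill-Noether theory for elliptic operators, where the representations are semisimple and the operator may be perturbed locally.

Our main result, Theorem \ref{main}, concerns \emph{every} curve of large gonality. Let $B$ be a divisor of large degree $m$ on $Y$ and let $A$ be the non-special Riemann-Roch space $H^0(X,\cL(\pi^*B))$. If $V^i\cong H^i(X,\cL_M)$ for some $M$, there is an exact sequence
\[0\to V^0\to A\to k[G]^m\to V^1\to0.\]
We prove the converse, provided that the gonality of $X$ exceeds a constant depending only on $|G|$, $\deg R$ and $\dim\Hom_G(V^1,V^0)$. In this range the special case of the problem is therefore reduced to the non-special one.

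In the setting of \cite{Ko,FK} the answer is numerical (Corollary \ref{weak}). Let $\chi_S$ be the coefficient, in the Euler characteristic, of the projective cover of the simple module $S$. Then a module $V$ occurs as $H^1(X,\cL_M)$ if and only if
\[\dim\Ext^1_G(V,S)-\dim\Hom_G(V,S)\le\chi_S\qquad\text{for all }S.\]
In that case $V$ determines $H^0$, and the corresponding $M$ form an irreducible locus of codimension $\dim\Hom_G(H^1,H^0)$. For arbitrary ramification we deduce that every $k[G]$-module is a Riemann-Roch space on each $G$-curve of sufficiently large gonality (Corollary \ref{all}). This answers the question of Joyner and Traves.

Section \ref{prelim} collects some general facts. Section \ref{crit} gives a criterion for a curve to have bounded gonality. Its proof uses an ultraproduct, so our constants are not explicit. In Section \ref{petri} we use the criterion to show that the Petri map of $\cL_M$ is injective outside a subset of $J$ of large codimension. The idea of differentiating Petri relations goes back to Arbarello and Cornalba \cite{AC}. They vary the curve, whereas we keep it fixed and vary only $M$. Section \ref{modules} contains the main theorem. In Section \ref{variants} we treat perfect fields and curves of arbitrary gonality, and we show that the hypotheses on the gonality and on $R$ cannot be dropped.

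\section{Preliminaries}\label{prelim}

We keep the notation of the introduction. Put $n=|G|$ and let $g$ be the genus of $Y$, so that
\[g_X-1=n(g-1)+\tfrac12\deg R.\]
All $k[G]$-modules are finitely generated, and varieties are integral. We write $\chi(\cL)$ for the integer $h^0(\cL)-h^1(\cL)$ and put $\cL'_M=\omega_X\otimes\cL_M^{-1}$. The gonality $\gon X$ does not change under extensions of algebraically closed fields, and $\gon X\le\gon X'$ for every finite morphism $X'\to X$ \cite[Proposition A.1]{Po}. Since $\gon X\le n(g+1)$, large gonality forces $g$ to be large.

\begin{lemma}\label{vanish}
Let $U$ be a vector bundle on $Y$. If $H^0(U(p))\to U(p)|_p$ is surjective for infinitely many $p\in Y$, then $H^1(U)=0$.
\end{lemma}
\begin{proof}
For these $p$ the map $H^1(U)\to H^1(U(p))$ is bijective. By duality, every section of $U^\vee\otimes\omega_Y$ vanishes at all of them.
\end{proof}

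\begin{lemma}\label{bound}
Let $\cL$ be a line bundle on $X$ and let $Z\subseteq J$ be a closed subvariety of codimension $c$. For general $M\in Z$ we have
\[h^0(\cL_M)\le\max\{0,\ \chi(\cL)+\tfrac12\deg R+n(c+n)\}.\]
\end{lemma}
\begin{proof}
Put $\mathcal E=\pi_*\cL$ and let $h(j)$ be the generic value of $h^0(\mathcal E\otimes M)$ on $\Pic^j(Y)$. Adding the curve $Y$ to a proper subvariety of $\Pic^j(Y)$ raises its dimension, because $Y-Y$ generates $J$. So $Z\times Y^c\to\Pic^c(Y)$ is onto, and $h^0(\cL_M)\le h(c)$ for general $M\in Z$.

For general $M$ of degree $j$, let $U_M\subseteq\mathcal E$ be the smallest subbundle with $H^0(U_M\otimes M)=H^0(\mathcal E\otimes M)$. Evaluation at a general point shows that its rank is $r_j=h(j)-h(j-1)$. As $U_M\subseteq U_{M(p)}$, we have $0\le r_j\le r_{j+1}\le n$. Hence $r_j=r_{j+1}$ for some $j$ with $c\le j\le c+n$. For this $j$ and general $M,p,q$ we get $U_M=U_{M(p)}=U_{M(p-q)}$. Any two general points of $\Pic^j(Y)$ are joined by $g$ such steps, so $U=U_M$ is independent of $M$. Since $h(j+1)-h(j)=\rk U$, Lemma \ref{vanish} gives $H^1(U\otimes M)=0$. Thus $h(c)\le h(j)=\chi(U\otimes M)$.

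Finally, $\pi^*U$ embeds in $\bigoplus_{\sigma\in G}\sigma^*\cL$, so $n\deg U\le\rk U\cdot\deg\cL$. It follows that $\chi(U\otimes M)\le\frac{\rk U}{n}\bigl(\chi(\cL)+\frac12\deg R+nj\bigr)$.
\end{proof}

The next proposition is a variant of the connectedness and positivity theorems of Fulton and Lazarsfeld \cite{FL1,FL2}. We give a proof valid in every characteristic. For the basic properties of ample bundles see \cite{Ha}.

\begin{prop}\label{ample}
Let $T$ be a projective variety, and let $\cH$ be an ample vector bundle of rank $h$ on $T$ which is a quotient of a direct sum of algebraically trivial line bundles. Let $\cC\to T$ be a Zariski locally trivial fibration whose fibre is a normal variety. Let $\cC\to\cH$ be a finite $T$-morphism under which each point of the zero section has exactly one preimage. Then, for every section $s$ of $\cH$, the scheme $s^{-1}\cC=T\times_{\cH}\cC$ is non-empty if $\dim\cC\ge h$, and connected if $\dim\cC>h$.
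\end{prop}
\begin{proof}
A counterexample can be spread out over a finitely generated ring and specialized to a general closed point. So we may assume that $k$ is the algebraic closure of a finite field. Algebraically trivial line bundles then have finite order. After replacing $T$ by a normal finite cover, $\cH$ is generated by a finite-dimensional space of sections $W$ containing $s$. Let $W_t\subseteq W$ be the space of sections vanishing at $t\in T$.

The scheme $I=(W\times T)\times_\cH\cC$ is an affine space bundle over $\cC$, hence a normal variety of dimension $\dim W+\dim\cC-h$. It is proper over $W$, with fibre $w^{-1}\cC$ over $w$. Let $I\to S\to W$ be the Stein factorization.

We claim that the tangent map $T_bS\to W$ is onto whenever the fibre $I_b$ has positive dimension. If $(w,t,c)\in I_b$, then $I$ contains $(w+W_t)\times\{(t,c)\}$, so the image of $T_bS$ contains $W_t$. A non-zero linear form on $W$ vanishing on this image would therefore induce a surjection from the pull-back of $\cH$ to $(I_b)_{\rm red}$ onto the structure sheaf. That pull-back is ample, since $I_b$ is finite over $T$. This proves the claim.

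If $\dim S<\dim W\le\dim I$, the claim is violated at a smooth point of $S$. So $S\to W$ is onto when $\dim\cC\ge h$. When $\dim\cC>h$, the claim shows that the finite map $S\to W$ is \'etale at all smooth points of the normal variety $S$. By purity of the branch locus it is \'etale. Its fibre over $0$ is a single point, so it is an isomorphism.
\end{proof}

\section{A criterion for bounded gonality}\label{crit}

In this section no group is involved. Let $X$ be a smooth, projective, connected curve over an algebraically closed field $F$, with function field $K$. We write $\langle\ ,\ \rangle$ for the standard bilinear form on tuples.

\begin{prop}\label{criterion}
For every $C$ there is a constant $\gamma_0(C)$, independent of $F$, with the following property. Let $\Omega,\Omega'\subseteq X(F)$ be infinite sets, and let $\bu_x,\bv_y\in K^C$ be given for $x\in\Omega$ and $y\in\Omega'$. Assume:
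\begin{enumerate}
\item[(i)] There is an $F$-subspace $\Gamma\subset K$ of dimension at most $C$ such that every entry of every $\bu_x$ and $\bv_y$ is a quotient of two elements of $\Gamma$.
\item[(ii)] For all $x_1,\dots,x_C\in\Omega$ and $y_1,\dots,y_C\in\Omega'$, the $C^2$ functions $\langle\bu_{x_i},\bv_{y_j}\rangle$ are linearly dependent over $F$.
\item[(iii)] There are $e,e'\in F^C$ with $\langle e,e'\rangle\ne0$ such that $\bu_x$ has a simple pole at $x$ with leading coefficient in $F^\times e$, and $\bv_y$ has a simple pole at $y$ with leading coefficient in $F^\times e'$. Outside a fixed finite set, each $\bu_x$ has at most $C$ poles.
\end{enumerate}
Then $\gon X\le\gamma_0(C)$.
\end{prop}

We will reduce the proposition to the following lemma.

\begin{lemma}\label{pencil}
Let $f\in K$ and let $W\subseteq K$ be an $F(f)$-subspace of finite dimension $s$. Suppose that $W$ contains a family of functions, each with at most $w$ poles outside a fixed finite set, whose poles together form an infinite set. Then $\gon X\le sw$.
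\end{lemma}
\begin{proof}
Clearly $f$ is not constant. Replacing $f$ by a root of it, and $W$ by its span over the larger field, we may assume that $f$ is separable, say of degree $d$. Let $w_1,\dots,w_s$ be a basis of $W$. Let $\iota_1,\dots,\iota_d:\tilde X\to X$ be the maps from the Galois closure of $f:X\to\mathbb P^1$. The matrix $(w_i\circ\iota_j)$ has rank $s$. Its value at a point above $a\in F$ lists the values of the $w_i$ on $f^{-1}(a)$, and this has rank $s$ for all but finitely many $a$.

For infinitely many such $a$, some member $\Psi=\sum c_i(f)w_i$ of the family has between $1$ and $w$ poles in $f^{-1}(a)$. Multiply $\Psi$ by the positive power of $f-a$ that makes the $c_i$ regular and not all zero at $a$. This gives a non-zero vector in the row space with at most $w$ non-zero entries.

Hence there is one set of at most $w$ columns whose deletion lowers the rank at infinitely many points, and so generically. The row space over $F(\tilde X)$ thus contains a non-zero vector with at most $w$ non-zero entries. The Galois group permutes the columns transitively, so the supports of such vectors cover all columns. At least $d/w$ of them are therefore independent, and $d\le sw$.
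\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
We use ultraproducts to obtain a uniform bound, as in \cite{DS}. Suppose that there is a sequence of examples, indexed by $\nu$, with fixed $C$ and $\gon X_\nu\to\infty$. Fix a non-principal ultrafilter, to which ``almost all'' will refer. Let $\kappa$ be the ultraproduct of the $F_\nu$. Let $\cR$ be the algebraic closure of the ultraproduct of the $K_\nu$, taken inside the ultraproduct of the $\overline{K_\nu}$. Both fields are algebraically closed. The components of finitely many elements of $\cR$ generate extensions of $K_\nu$ of bounded degree for almost all $\nu$.

\emph{Step 1: parameter varieties.} Choose $C$ elements spanning $\Gamma_\nu$. By (i), $\bu_x$ is described by a point $a(x)\in\mathbb A^{2C^2}(F_\nu)$ listing the coefficients of its numerators and denominators. Call a closed subset $P\subseteq\mathbb A^{2C^2}_\kappa$ \emph{large} if, for almost all $\nu$, infinitely many $x\in\Omega_\nu$ have $a(x)\in P_\nu$. Here $P_\nu$ is defined by the components of finitely many equations for $P$.

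Choose a minimal large $P$. It is irreducible, and by minimality the points $a(x)$ with $x\in\prod\Omega_\nu$ that lie in $P$ are dense in it. Replace $P$ by a smooth affine open subset. We obtain a vector $\bu\in\cR(P)^C$ of rational functions on $P_\cR$ with $\bu(a(x))=\bu_x$. Minimality also gives the following.
\begin{enumerate}
\item[$(*)$] Let $\ell\in\cR^C$ and $f\in\cR$, and let $E\subset\cR$ be a finite-dimensional $\kappa$-space. Suppose that $\langle\bu(a),\ell\rangle\in\kappa(f)E$ for all $\kappa$-points $a$ of a dense open $P^\circ\subseteq P$. Then, for almost all $\nu$, we have $\langle\bu_x,\ell_\nu\rangle\in F_\nu(f_\nu)E_\nu$ for infinitely many $x\in\Omega_\nu$.
\end{enumerate}
Indeed, for almost all $\nu$ there are infinitely many $x$ with $a(x)\in P^\circ_\nu$. For almost all $\nu$ none of these is an exception, since a sequence of exceptions would define an exception in $P^\circ(\kappa)$.

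In the same way we obtain a smooth affine variety $Q$ and a vector $\bv\in\cR(Q)^C$ satisfying the analogue of $(*)$.

\emph{Step 2: a relation between polar parts.} Consider the $C^2$ rational functions $\langle\bu(a_i),\bv(b_j)\rangle$ on $(P^C\times Q^C)_\cR$. Clear denominators and expand in a $\kappa$-basis of $\cR$. We get $C^2$ vectors with entries in $\kappa[P^C\times Q^C]$. By (ii) they are dependent at a dense set of points, hence generically. So
\[\sum_{i,j} c_{ij}\,\langle\bu(a_i),\bv(b_j)\rangle=0\]
with $c_{ij}\in\kappa[P^C\times Q^C]$ and, say, $c_{11}\neq0$. Substituting general $\kappa$-points for the $a_i$ and $b_j$ with $i,j\ge2$, we find a non-zero $c\in\kappa[P\times Q]$ such that
\begin{equation}\label{mixed}
c\,\langle\bu,\bv\rangle\ \in\ \cR(P)\otimes_\cR\cR[Q]+\cR[P]\otimes_\cR\cR(Q).
\end{equation}
After shrinking $Q$ we may assume that $c(\cdot,b)\ne0$ for every $b\in Q(\cR)$.

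Let $\mathfrak p\subset P_\cR$ and $\mathfrak q\subset Q_\cR$ be prime divisors. By (\ref{mixed}), $c$ kills the class of $\langle\bu,\bv\rangle$ in
\[(\cR(P)/\cO_{\mathfrak p})\otimes_\cR(\cR(Q)/\cO_{\mathfrak q}).\]
This module is a union of successive extensions of copies of the domain $\cR(\mathfrak p)\otimes_\cR\cR(\mathfrak q)$. Hence the class is zero unless $c$ vanishes on $\mathfrak p\times\mathfrak q$.

\emph{Step 3: isolating a pencil.} The function $\langle e,\bv\rangle$ has a pole along some $\mathfrak q$. Otherwise it would lie in $\cR\otimes_\kappa\kappa[Q]$. By $(*)$ with $f=0$, infinitely many of the functions $\langle e_\nu,\bv_y\rangle$ would then lie in one finite-dimensional space. This is impossible, since $\langle e_\nu,\bv_y\rangle$ has a pole at $y$.

Choose an $\cR$-linear form $\theta$ on $\cR(Q)/\cO_{\mathfrak q}$ that does not kill $\langle e,\bv\rangle$, and put $\ell=\theta(\bv)\in\cR^C$. Then $\langle e,\ell\rangle\ne0$. Applying $1\otimes\theta$ to the class in Step 2, we see that $c$ vanishes on $\mathfrak p\times\mathfrak q$ for every polar divisor $\mathfrak p$ of $\Psi=\langle\bu,\ell\rangle$.

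Take a Noether normalization $Q\to\mathbb A^d_\kappa$. The image of $\mathfrak q$ is a hypersurface in $\mathbb A^d_\cR$, so it has a point with all coordinates but one in $\kappa$. Hence there are $b\in\mathfrak q(\cR)$ and $f\in\cR$ with $\kappa(b)$ finite over $\kappa(f)$. The non-zero function $c(\cdot,b)\in\kappa(b)\otimes_\kappa\kappa[P]$ vanishes on all polar divisors of $\Psi$. So $c(\cdot,b)^j\Psi\in\cR\otimes_\kappa\kappa[P]$ for some $j$. It follows that there is a finite-dimensional $E\subset\cR$ with $\Psi(a)\in\kappa(f)E$ for all $\kappa$-points $a$ of a dense open subset of $P$.

Now apply $(*)$. Let $X'_\nu\to X_\nu$ be the cover whose function field is generated by $f_\nu$, $\ell_\nu$ and $E_\nu$. For almost all $\nu$ its degree is at most a constant $C'$. Each function $\langle\bu_x,\ell_\nu\rangle$ has at most $CC'$ poles on $X'_\nu$ outside a fixed finite set. As $\langle e_\nu,\ell_\nu\rangle\neq0$, it has a pole above $x$ for all but finitely many $x$. Lemma \ref{pencil} gives $\gon X_\nu\le\gon X'_\nu\le CC'\dim E$ for almost all $\nu$, a contradiction.
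\end{proof}

\section{The Petri map of an equivariant line bundle}\label{petri}

We return to the cover $\pi:X\to Y$. The Petri map of $\cL_M$ is the multiplication map
\[\mu_M:H^0(\cL_M)\otimes H^0(\cL'_M)\to H^0(\omega_X).\]

\begin{theorem}\label{inj}
For every $N$ there is a constant $\gamma_1(N)$, independent of $k$, with the following property. If $n\le N$, $\deg R\le N$ and $\gon X\ge\gamma_1(N)$, then for every equivariant line bundle $\cL$ the map $\mu_M$ is injective for all $M$ outside a closed subset of $J$ of codimension greater than $N$.
\end{theorem}

\begin{proof}
The set where $\mu_M$ is not injective is constructible. Suppose that its closure has a component $Z$ of codimension $c\le N$. We must show that $\gon X$ is bounded, where ``bounded'' always means bounded in terms of $N$. We may assume that $\gon X$, and hence $g$, exceeds any given bounded quantity.

\emph{Step 1: set-up.} Let $F$ be an algebraic closure of $k(Z)$ and let $M\in Z(F)$ be the generic point. From now on we work over $F$ and put $K=F(X)$. We have $\ker\mu_M\ne0$, so $H^0(\cL_M)$ and $H^0(\cL'_M)$ are both non-zero. Lemma \ref{bound}, applied to both, shows that $|\chi(\cL)|$ and the dimensions of these spaces are bounded.

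The tangent space $T$ of $Z_F$ at $M$ has codimension $c$ in $H^1(Y_F,\cO)$. Since $Y(k)$ is dense in $Y_F$, there is a reduced effective divisor $D_0$ of bounded degree, supported on $Y(k)$, with two properties. First, $\cL_M(\pi^*D_0)$ and $\cL'_M(\pi^*D_0)$ have no $H^1$. Secondly, $H^1(Y_F,\cO)$ is spanned by $T$ and the classes of principal parts with simple poles on $D_0$.

By Hilbert's Theorem 90, $\cL_M$ and $\cL'_M$ have non-zero invariant rational sections. We fix these and use them to identify sections with functions. For a divisor $D\ge D_0$ supported on $Y(k)$ we get $G$-stable subspaces
\[\Gamma(D)=H^0(\cL_M(\pi^*D)),\qquad\Gamma'(D)=H^0(\cL'_M(\pi^*D))\]
of $K$. We view $\xi\in\Gamma(D)\otimes\Gamma'(D)$ as a function $\xi(x,y)$ on $X\times X$. Let $\cI(D)$ be the space of those $\xi$ that vanish on the diagonal. Then $\cI(D_0)\ne0$.

Call $p\in Y(k)$ \emph{good} if it is unramified, lies outside $D_0$, and the two fixed sections have no zeros or poles above it. For good $p$ fix a local parameter $z_p$. For each $x$ above $p$ choose
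\[u_x\in H^0(\cL_M(\pi^*D_0+x)),\qquad v_x\in H^0(\cL'_M(\pi^*D_0+x))\]
such that the functions $u_x-1/z_p$ and $v_x-1/z_p$ are regular at $x$.

\emph{Step 2: differentiating a relation.} Let $\xi\in\cI(D)$ and let $p\notin D$ be good. We claim that there is an element $\delta_p\xi\in\cI(D+D_0+p)$ with
\begin{equation}\label{delta}
\delta_p\xi\equiv\sum_{\pi(x)=p}\bigl(u_x\otimes\xi(x,\cdot)-\xi(\cdot,x)\otimes v_x\bigr)
\mod\Gamma(D+D_0)\otimes\Gamma'(D+D_0).
\end{equation}
By the choice of $D_0$, some vector in $T$ is represented by principal parts $\theta_q$ with $\theta_p=1/z_p$, at most simple poles on $D_0$, and $\theta_q=0$ elsewhere. This vector defines a deformation of $M$ over $F[\epsilon]$, $\epsilon^2=0$, whose local sections at $q$ are those of $M[\epsilon]$ multiplied by $1+\epsilon\theta_q$.

The corresponding map $\Spec F[\epsilon]\to Z$ factors through $\Spec k(Z)$, and $F[\epsilon]$ is flat over the field $k(Z)$. So the formation of $\Gamma(D)$, $\Gamma'(D)$ and $\cI(D)$ commutes with this base change. Hence $\xi$ lifts to a tensor $\sum(s_i+\epsilon s_i')\otimes(t_i+\epsilon t_i')$ of deformed sections which vanishes on the diagonal. Here
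\[s_i'-\sum_{\pi(x)=p} s_i(x)u_x\in\Gamma(D+D_0),\qquad t_i'+\sum_{\pi(x)=p} t_i(x)v_x\in\Gamma'(D+D_0).\]
Thus $\delta_p\xi=\sum(s_i'\otimes t_i+s_i\otimes t_i')$ is as required.

\emph{Step 3: the values of the relations span a constant space.} Let $\mathcal F=F(X\times X)$. To each $\xi$ attach the matrix and the pair of matrices
\[a_\xi(x,y)=\bigl(\xi(\sigma x,\tau y)\bigr)_{\sigma,\tau\in G},\qquad w_\xi=\bigl(a_\xi(x,y),\,a_\xi(y,x)\bigr)\in\mathcal F^{2n^2}.\]
Let $\cV(D)$ be the $\mathcal F$-span of the $w_\xi$ with $\xi\in\cI(D)$. Start with $D=D_0$, and replace $D$ by $D+D_0+p$, for a good $p\notin D$, as long as this can enlarge $\cV(D)$. After at most $2n^2$ steps we reach a divisor $D$ of bounded degree with
\[\cV:=\cV(D)=\cV(D+D_0+p)\qquad\text{for all good }p\notin D.\]
Fix this $D$ and put $D_1=D+D_0$. Choose $\xi_1,\dots,\xi_r\in\cI(D)$ such that the $w_{\xi_j}$ form a basis of $\cV$. We claim that
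\begin{equation}\label{const}
\cV=(\Lambda\oplus\Lambda)\otimes_F\mathcal F\quad\text{for a non-zero subspace }\Lambda\subseteq F^{G\times G}.
\end{equation}

To see this, take for $y$ the generic point of $X_F$ and work in the variable $x$ over an algebraic closure of $F(y)$. The $w_{\xi_j}$ are then sections of
\[\mathcal W=\cL_M(\pi^*D_1)^{G\times G}\oplus\cL'_M(\pi^*D_1)^{G\times G}.\]
They are invariant if we let $G$ also permute the rows in the first summand and the columns in the second by right translation. Let $\mathcal U\subseteq\mathcal W$ be the subbundle they span generically. Put $U=(\pi_*\mathcal U)^G$, a bundle of rank $r$ on $Y$.

For good $p\notin D$ the vector $w_{\delta_p\xi_j}$ lies in $\cV$, so it is a section of $U(p)$. By (\ref{delta}), its polar part at a point $x_0$ above $p$ is
\[z_p^{-1}\bigl(a_{\xi_j}(x_0,y),\,-a_{\xi_j}(y,x_0)\bigr).\]
For all but finitely many $p$ these $r$ vectors are independent. Lemma \ref{vanish} gives $H^1(U)=0$, and hence $\deg\mathcal U\ge n\deg U\ge rn(g-1)$.

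On the other hand, the line bundles making up $\mathcal W$ have degree at most $n(g-1)+b$, with $b$ bounded. A Pl\"ucker coordinate of $\mathcal U$ that involves exactly $i$ coordinates of the first summand is a section of
\[\mathcal N_i=(\det\mathcal U)^{-1}\otimes\cL_M^{\,i}\otimes(\cL'_M)^{r-i}(r\pi^*D_1),\]
which has degree at most $rb$. We may assume that $\gon X>rb$. Then $h^0(\mathcal N_i)\le1$.

Suppose that $\mathcal N_i$ and $\mathcal N_j$ both have non-zero sections, with $i\ne j$. Then
\[(\cL^2\otimes\omega_X^{-1})^{i-j}\otimes\pi^*M^{2(i-j)}\]
is a difference of two effective divisors of degree at most $rb$. Such differences form a closed subset of $\Pic(X)$, defined over $k$, of dimension at most $2rb$. The displayed expression defines a finite morphism on $J$, and $M$ is the generic point of $Z$. Hence $g-c\le2rb$, which we may exclude.

So only one value of $i$ occurs, and the ratios of the Pl\"ucker coordinates of $\cV$ do not depend on $x$. Interchanging $x$ and $y$ merely swaps the two halves of each $w_\xi$, so these ratios do not depend on $y$ either. Thus $\cV$ is defined over $F$. As only one $i$ occurs, $\cV$ is stable under scaling of the first half, so it is the direct sum of its two projections. These agree by symmetry. This proves (\ref{const}).

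The substitution $(x,y)\mapsto(\sigma_0x,\tau_0y)$ shows moreover that $\Lambda$ is stable under right translation of the rows and of the columns.

\emph{Step 4: applying Proposition \ref{criterion}.} Choose $\lambda\in\Lambda$ with $\lambda_{1,1}\ne0$, and write $\lambda_{\sigma,\tau}=\sum_i\alpha_i(\sigma)\beta_i(\tau)$ with $\rk\lambda$ terms. The $\alpha_i$ lie in the column space of $\lambda$ and the $\beta_i$ in its row space. For $x,y$ above good points outside $D$ put
\[\bu_x=\Bigl(\sum_\sigma\alpha_i(\sigma)u_{\sigma x}\Bigr)_i,\qquad\bv_y=\Bigl(\sum_\tau\beta_i(\tau)v_{\tau y}\Bigr)_i,\]
padded with zeros to any required length. Condition (iii) holds with $e=(\alpha_i(1))_i$ and $e'=(\beta_i(1))_i$, because $\langle e,e'\rangle=\lambda_{1,1}$.

Let $\zeta(x,y)$ be a non-zero $r\times r$ minor of the matrix with rows $w_{\xi_j}$. Choosing points alternately, we find infinite sets $\Omega,\Omega'$ of points above good points outside $D$ such that $\pi(x)\neq\pi(y)$ and $\zeta(x,y)\ne0$ for all $x\in\Omega$ and $y\in\Omega'$.

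To check (i), let $\Gamma$ be the span of all products of at most $r+1$ elements of $\Gamma(D_1)+\Gamma'(D_1)$. Its dimension is bounded. Let $x$ lie above a good point $p\notin D$. Restricting (\ref{delta}) to the diagonal gives
\begin{equation}\label{first}
\sum_\sigma\xi_j(\sigma x,\cdot)\,u_{\sigma x}-\sum_\tau\xi_j(\cdot,\tau x)\,v_{\tau x}\ \in\ \Gamma(D_1)\Gamma'(D_1).
\end{equation}
The coefficients here form the column $\tau=1$ of the first half of $w_{\xi_j}(x,\cdot)$ and the row $\sigma=1$ of its second half.

By (\ref{const}) and Cramer's rule, $\zeta\cdot(\lambda,0)=\sum_j\zeta_jw_{\xi_j}$, where the $\zeta_j$ are $F$-linear combinations of minors of size $r-1$. Multiplying (\ref{first}) by $\zeta_j(x,\cdot)$ and summing over $j$, we obtain
\[\zeta(x,\cdot)\sum_\sigma\lambda_{\sigma,1}u_{\sigma x}\in\Gamma.\]
Using $(0,\lambda)$ instead, we obtain $\zeta(x,\cdot)\sum_\tau\lambda_{1,\tau}v_{\tau x}\in\Gamma$. The same holds for the translates of $\lambda$, hence for all its columns and rows. The function $\zeta(x,\cdot)$ lies in $\Gamma$, and it is non-zero for all but finitely many $x$. Removing the exceptions from $\Omega$ and $\Omega'$, we get (i).

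To check (ii), let $x\in\Omega$ and $y\in\Omega'$ lie above $p$ and $q$. Evaluating the identity $\zeta\cdot(\lambda,0)=\sum\zeta_jw_{\xi_j}$ at $(x,y)$ yields $\xi\in\cI(D)$ with $a_\xi(x,y)=\lambda$ and $a_\xi(y,x)=0$. Put $\eta=\delta_p\xi$. By (\ref{delta}),
\[\eta(\cdot,\tau y)\in\sum_\sigma\lambda_{\sigma,\tau}u_{\sigma x}+\Gamma(D_1),\qquad\eta(\tau y,\cdot)\in\Gamma'(D_1).\]
Now apply (\ref{delta}) to $\eta\in\cI(D_1+p)$ and $q$, and restrict $\delta_q\eta$ to the diagonal. This gives
\[\langle\bu_x,\bv_y\rangle=\sum_{\sigma,\tau}\lambda_{\sigma,\tau}u_{\sigma x}v_{\tau y}\ \in\ W_p+W_q,\]
where $W_p=\Gamma(D_1+D_0+p)\,\Gamma'(D_1+D_0+p)$. The spaces $W_p$ have dimension at most some bounded $d$. The $C^2$ functions in (ii) therefore lie in a space of dimension at most $2Cd$, and they are dependent if $C>2d$.

So Proposition \ref{criterion} applies with a bounded $C$, and $\gon X$ is bounded.
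\end{proof}

\section{The cohomology groups in terms of a non-special Riemann-Roch space}\label{modules}

Fix an equivariant line bundle $\cL$. Let $B$ be a reduced effective divisor of degree $m\ge1$ on $Y$, disjoint from the branch locus, with
\begin{equation}\label{large}
\deg\cL+nm>2g_X-2+\deg R.
\end{equation}
Put $A_M=H^0(\cL_M(\pi^*B))$, and let $P_M\cong k[G]^m$ be the space of polar parts of sections of $\cL_M(\pi^*B)$ along $\pi^*B$. As in classical Brill-Noether theory, we use the exact sequence
\[0\to H^0(\cL_M)\to A_M\xrightarrow{\ \rho_M\ }P_M\to H^1(\cL_M)\to0.\]
Let $\mathcal M$ be a Poincar\'e bundle on $Y\times J$, trivial on $\{y_0\}\times J$ for some $y_0$. It makes the $\rho_M$ into a map $\rho:\mathcal A\to\mathcal P$ of vector bundles on $J$. Put
\[A=H^0(\cL(\pi^*B)),\qquad P=k[G]^m,\qquad H=\Hom_G(A,P).\]
The connected group $\bG=\Aut_G(A)\times\Aut_G(P)$ acts on $H$. For $\varphi\in H$ let $e(\varphi)$ be the codimension of its orbit.

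\begin{lemma}\label{triv}
Zariski locally on $J$ there are $G$-isomorphisms $\mathcal A\cong A\otimes\cO$ and $\mathcal P\cong P\otimes\cO$.
\end{lemma}
\begin{proof}
We have $\mathcal P\cong\bigoplus_{y\in B}k[G]\otimes\mathcal M_y$, where $\mathcal M_y=\mathcal M|_{\{y\}\times J}$. Given $M\in J$, embed $M(B)$ and $\cO_Y(B)$ in one line bundle $M'$ of large degree, by sections with reduced zeros outside the branch locus. The quotients of $H^0(\cL\otimes\pi^*M')$ by $A_M$ and by $A$ are free of the same rank. By the Krull-Schmidt theorem, $A_M\cong A$.

The spaces $\Hom_G(A,A_M)$ thus have constant dimension and form a vector bundle on $J$. An isomorphism $A\to A_M$ therefore extends to a neighbourhood of $M$.
\end{proof}

So $\rho$ is given locally by morphisms $U\to H$, and each $M$ determines a $\bG$-orbit in $H$. Let $J_\varphi$ be the locally closed set of those $M$ for which this is the orbit of $\varphi$. For projective $A$, part (a) of the next lemma is a case of the orbit computation of Derksen and Fei \cite{DF}.

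\begin{lemma}\label{tangent}
\begin{enumerate}
\item[(a)] We have $e(\varphi)\le\dim\Hom_G(\cok\varphi,\ker\varphi)$, with equality if $A$ is projective.
\item[(b)] If $M\in U$ and $\mu_M$ is injective, then the morphism $\bG\times U\to H$ is smooth along $\bG\times\{M\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(e_y)_{y\in B}$ be a $k[G]$-basis of $P$. For $\beta\in\End_G(P)$ let $t(\beta)\in k$ be the sum over $y$ of the coefficient of $e_y$ in $\beta(e_y)$, taken with respect to the $k$-basis $(\sigma e_y)$. Then $t(\beta\beta')=t(\beta'\beta)$. For any module $A'$, the rule $(\psi,\xi)\mapsto t(\psi\xi)$ is a perfect pairing between $\Hom_G(A',P)$ and $\Hom_G(P,A')$.

The stabilizer of $\varphi$ is open in the linear space $\{(\alpha,\beta):\beta\varphi=\varphi\alpha\}$. Hence $e(\varphi)$ is the codimension of $T_\varphi=\End_G(P)\varphi+\varphi\End_G(A)$ in $H$. An element $\xi\in\Hom_G(P,A)$ is orthogonal to $\End_G(P)\varphi$ if and only if $\varphi\xi=0$. For $\psi:A\to P$ and $\xi':P\to A$ we have $t(\varphi\xi'\psi\xi)=t(\psi\xi\varphi\xi')$. So $\xi$ is orthogonal to all $\varphi\xi'\psi$ if and only if $\xi\varphi=0$. Thus $T_\varphi^\perp\subseteq\Hom_G(\cok\varphi,\ker\varphi)$. If $A$ is projective, the maps $\xi'\psi$ span $\End_G(A)$, and equality holds.

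(b) Identify $A$ with $A_M$ and $P$ with $P_M$, in such a way that $e_y$ is supported at a point $\tilde y$ above $y$. Put $\varphi=\rho_M$. Let $\xi$ be orthogonal to the image of the differential at $(1,M)$. This image contains $T_\varphi$, so $\xi$ comes from a $G$-map $H^1(\cL_M)\to H^0(\cL_M)$. By Serre duality there is a $G$-invariant tensor $\sum s_i\otimes t_i\in H^0(\cL_M)\otimes H^0(\cL'_M)$ with $\xi(e_y)=\sum_i\res_{\tilde y}(t_ie_y)\,s_i$.

Let $p\notin B$ be an unramified point with local parameter $z$. By (\ref{large}), the module $H^0(\cL_M(\pi^*(B+p)-R))$ maps onto the space of polar parts above $p$. That space is free, so the map splits. Hence there is a $G$-map $s\mapsto s'$ from $A$ to this module such that $s'-s/z$ is regular above $p$.

Deform $M$ by the principal part $1/z$ at $p$. Then $s\mapsto s+\epsilon s'$ trivializes $\mathcal A$ over $k[\epsilon]$. In this trivialization the derivative of $\rho$ is the map $\psi$ that sends $s$ to the polar part of $s'$ along $\pi^*B$. A change of trivializations alters the derivative by an element of $T_\varphi$. Therefore
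\[0=t(\psi\xi)=\sum_{y\in B}\res_{\tilde y}\Bigl(\sum_is_i't_i\Bigr).\]
The differential $\sum s_i't_i$ is invariant, so it equals $\pi^*\eta$ for a rational differential $\eta$ on $Y$. It vanishes along $R$, so $\eta$ is regular at all branch points, including the wild ones. The residue theorem on $Y$ now gives $\res_p\eta=0$, which says that $\sum s_it_i$ vanishes above $p$. As $p$ was arbitrary, $\sum s_i\otimes t_i\in\ker\mu_M$. Hence $\xi=0$.
\end{proof}

\begin{theorem}[Equivariant Brill-Noether theorem]\label{main}
For every $N$ there is a constant $\gamma(N)$, independent of $k$, such that the following holds whenever $|G|\le N$, $\deg R\le N$ and $\gon X\ge\gamma(N)$. Let $\cL$ be any equivariant line bundle on $X$ and let $B$ be as above.
\begin{enumerate}
\item[(a)] For every $\varphi\in H$ with $e(\varphi)\le N$, the set $J_\varphi$ is non-empty, irreducible and of codimension $e(\varphi)$ in $J$.
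\item[(b)] Let $V^0,V^1$ be $k[G]$-modules with $\dim\Hom_G(V^1,V^0)\le N$. There is an $M\in J$ with $H^i(X,\cL_M)\cong V^i$ for $i=0,1$ if and only if there is an exact sequence
\[0\to V^0\to A\to k[G]^m\to V^1\to0.\]
\item[(c)] Every non-empty $\bG$-stable open subset of $H$ contains $\rho_M$ for general $M\in J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\gamma(N)\ge\gamma_1(N+1)$, and so large that $g>N$. By Theorem \ref{inj} and Lemma \ref{tangent}(b), the maps $\bG\times U\to H$ are smooth over an open set $J^\circ\subseteq J$ whose complement has codimension greater than $N+1$. This gives (c). Part (b) follows from (a) and Lemmas \ref{triv} and \ref{tangent}(a).

To prove (a), view $\rho$ as a section of
\[\cH=\mathcal Hom_G(\mathcal A,\mathcal P)\cong\bigoplus_{y\in B}\mathcal A^\vee\otimes\mathcal M_y.\]
The $\mathcal M_y$ are algebraically trivial. Evaluation at sufficiently many points of $X$ makes $\mathcal A$ a subbundle of a direct sum of such line bundles. So $\cH$ is a quotient of a direct sum of algebraically trivial line bundles.

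As in \cite{FL1}, the bundle $\mathcal A^\vee$ is ample. Indeed, $\pi^*:J\to\Pic(X)$ is finite, so the bundle of lines in $\mathcal A$ is finite over a symmetric power of $X$. Its $\cO(1)$ is the pull-back of the ample divisor consisting of the divisors that contain a fixed point above $y_0$. Hence $\cH$ is ample.

Let $O$ be the orbit of $\varphi$, put $e=e(\varphi)$, and let $\tilde O$ be the normalization of the closure of $O$. This closure is a cone, so exactly one point of $\tilde O$ lies over $0$. The group $\bG$ acts on $\tilde O$. By Lemma \ref{triv} the products $U\times\tilde O$ glue to a fibration $\cC\to J$ with a finite map $\cC\to\cH$. We have $\dim\cC=g+\rk\cH-e$.

Put $\tilde Z=\rho^{-1}\cC$. It is finite over $J$ and locally cut out in $\cC$ by $\rk\cH$ equations. So each of its components has dimension at least $g-e$, and therefore has points over $J^\circ$. For $U\subseteq J^\circ$ the scheme $\bG\times\tilde Z|_U$ is smooth over $\tilde O$. Hence $\tilde Z|_{J^\circ}$ is normal of pure dimension $g-e$, and the preimage of $J_\varphi$ is dense in it.

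Let $T\subseteq J$ be a general complete intersection of very ample divisors, of dimension $e+1$. It is a variety contained in $J^\circ$, and it meets the image of every component of $\tilde Z$. By Proposition \ref{ample}, $\tilde Z|_T$ is non-empty and connected. Distinct components of $\tilde Z$ are disjoint over $J^\circ$, by normality. So $\tilde Z$ has exactly one component, and (a) follows.
\end{proof}

We now combine this with the equivariant Riemann-Roch formula. Recall that $\pi$ is \emph{weakly ramified} if all second ramification groups are trivial. Let $e^w_x$ be the wild part of the ramification index at $x$, and consider the condition
\begin{enumerate}
\item[(W)] $\pi$ is weakly ramified, and $\cL=\cO_X(\sum n_xx)$ for an invariant divisor with $n_x\equiv-1\bmod e^w_x$ for all $x$.
\end{enumerate}
If $\pi$ is tamely ramified, every equivariant line bundle satisfies (W). Under (W) the module $A$ is projective (\cite[Theorem 2.1]{Ko}, \cite[Theorem 3.2]{FK}). The class $\chi(G,X,\cL)=[A]-[P]\in K_0(k[G])$ is computed from the local data in \cite[Theorem 4.5]{Ko} and \cite[Theorem 3.4]{FK}.

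For a module $V$ let $P_1(V)\to P_0(V)\to V\to0$ be a minimal projective presentation, and let $\Omega^2V$ be the kernel of its first map.

\begin{cor}\label{weak}
Assume (W) and the hypotheses of Theorem \ref{main}. Let $V$ be a $k[G]$-module and let $J_V=\{M\in J: H^1(X,\cL_M)\cong V\}$.
\begin{enumerate}
\item[(a)] If $J_V\ne\emptyset$, then
\begin{equation}\label{eff}
\chi(G,X,\cL)+[P_0(V)]-[P_1(V)]=[Q]
\end{equation}
for a projective module $Q$, and $H^0(X,\cL_M)\cong\Omega^2V\oplus Q$ for all $M\in J_V$.
\item[(b)] Conversely, suppose that (\ref{eff}) holds and that $e=\dim\Hom_G(V,\Omega^2V\oplus Q)$ is at most $N$. Then $J_V$ is non-empty, irreducible and of codimension $e$.
\end{enumerate}
\end{cor}
\begin{proof}
A map of projective modules with cokernel $V$ is isomorphic to the direct sum of $P_1(V)\to P_0(V)$, a map $Q\to0$ and an identity map $Q'\to Q'$. This gives (a). It also shows that the maps $A\to P$ with cokernel $V$ form at most one orbit.

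For (b), take $m$ so large that $P\cong P_0(V)\oplus Q'$ for some $Q'$. Then (\ref{eff}) gives $A\cong P_1(V)\oplus Q\oplus Q'$, so the orbit exists. Now apply Theorem \ref{main}(a) and Lemma \ref{tangent}(a).
\end{proof}

The projective cover of a simple module $S$ occurs $\dim\Hom_G(V,S)$ times in $P_0(V)$ and $\dim\Ext^1_G(V,S)$ times in $P_1(V)$. So (\ref{eff}) amounts to the inequalities stated in the introduction.

For example, let $G$ be a $p$-group in characteristic $p$, let $\pi$ be unramified and let $\deg\cL=g_X-1$. Then (\ref{eff}) says that $V$ needs no more relations than generators. If $G$ is cyclic, this always holds and $H^0\cong H^1$. The module with Jordan blocks of sizes $\lambda_1,\lambda_2,\dots$ then occurs in codimension $\sum_{i,j}\min(\lambda_i,\lambda_j)$.

The next corollary needs no assumption on the type of ramification.

\begin{cor}\label{all}
For every $N$ there is a constant $\gamma'(N)$ with the following property. If $|G|\le N$, $\deg R\le N$ and $\gon X\ge\gamma'(N)$, then every $k[G]$-module $V$ of dimension at most $N$ is isomorphic to $H^0(X,\cO_X(\pi^*E))$ for some divisor $E$ on $Y$.
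\end{cor}
\begin{proof}
Put $j=n\dim V$, so that $\dim\Ext^1_G(S,V)\le j\dim S$ for all simple $S$. Let $\cL=\pi^*M_0$ with $\deg M_0=g-1-j$. The bundle $\mathcal E_S=(\pi_*\cO_X\otimes S^\vee)^G$ has rank $\dim S$. Its degree is at most $0$, because $\pi^*\mathcal E_S$ embeds in a trivial bundle. For large $m$ we therefore have
\[\dim\Hom_G(S,A)=h^0(\mathcal E_S\otimes M_0(B))\le(m-j)\dim S.\]
Each further point of $B$ adds a summand $k[G]$ to $A$, so $V$ embeds in $A$ for large $m$. Then $\dim\Hom_G(S,A/V)\le m\dim S$ for all $S$. Hence the socle of $A/V$ embeds in the injective module $P$, and so does $A/V$.

The composite $A\to A/V\to P$ has kernel $V$. Its cokernel has dimension $\dim V+nj+\frac12\deg R$, which is bounded in terms of $N$. The assertion now follows from Theorem \ref{main}(b).
\end{proof}

Such curves exist for every $G$ and $k$. Indeed, every finite group is the Galois group of an unramified cover of curves of arbitrarily large genus. Such a cover deforms together with its base, and the gonality of a general curve tends to infinity with its genus.

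\section{Variants of the main theorem}\label{variants}

The irreducibility statement lets us return to the perfect ground fields of \cite{FK}.

\begin{theorem}
Let $X$ be a smooth, projective, geometrically irreducible curve over a perfect field $k$, and let $G\subseteq\Aut(X/k)$ be finite. Assume that $\cL$ satisfies (W) and that $X_{\bar k}$ satisfies the hypotheses of Theorem \ref{main}. Let $V$ be a $k[G]$-module.
\begin{enumerate}
\item[(a)] If (\ref{eff}) holds for no projective $k[G]$-module $Q$, then $J_{V\otimes\bar k}$ is empty.
\item[(b)] If (\ref{eff}) holds and $e=\dim_k\Hom_G(V,\Omega^2V\oplus Q)\le N$, then $J_{V\otimes\bar k}$ descends to a geometrically irreducible subvariety of $J$ of codimension $e$.
\item[(c)] If in (b) we have $k=\mathbb F_q$, then the proportion of $M\in J(\mathbb F_{q^r})$ for which the $\mathbb F_{q^r}[G]$-modules $H^1(\cL_M)$ and $H^0(\cL_M)$ are the scalar extensions of $V$ and $\Omega^2V\oplus Q$ is $q^{-re}(1+O(q^{-r/2}))$ as $r\to\infty$.
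\end{enumerate}
\end{theorem}
\begin{proof}
Minimal presentations remain minimal over $\bar k$. By \cite[Corollary 2.2]{FK}, a class is that of a projective $k[G]$-module if and only if the same is true over $\bar k$. So (a) and (b) follow from Corollary \ref{weak}, the set $J_{V\otimes\bar k}$ being Galois stable. Over a finite field every rational point of $J$ comes from a line bundle, and by the Noether-Deuring theorem isomorphism of modules can be tested over $\bar k$. Part (c) then follows from the Lang-Weil estimate.
\end{proof}

Let $k$ be algebraically closed again. Up to degeneration, the existence statement holds on every curve and in the whole range of codimensions. For trivial $G$ the following is the theorem of Kempf, Kleiman-Laksov and Fulton-Lazarsfeld (see \cite{ACGH}).

\begin{theorem}
Let $X$, $G$ and $\cL$ be arbitrary, and let $\varphi\in H$. The set of $M\in J$ for which $\rho_M$ lies in the closure of the orbit of $\varphi$ is non-empty if $e(\varphi)\le g$, and connected if $e(\varphi)<g$.
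\end{theorem}
\begin{proof}
The construction of $\cH$ and $\cC$ in the proof of Theorem \ref{main} uses no hypothesis on $X$. Apply Proposition \ref{ample} with $T=J$.
\end{proof}

Finally, both hypotheses on the curve in Theorem \ref{main} are needed. If $G$ is trivial and $X$ is hyperelliptic of genus at least $4$, the line bundles of degree $g-1$ with $h^0=2$ form a locus of codimension $3$ rather than $4$.

To see that $\deg R$ must be bounded, let $Y$ be any curve in characteristic different from $2$, and let $f$ be a non-constant function on $Y$ with simple zeros and poles. Let $X$ be the double cover $w^2=f$, and let $\Delta$ be the divisor of poles of $w$. Then
\[\pi_*\cO_X(\Delta)=\cO_Y\oplus\cO_Yw\cong\cO_Y\otimes k[G].\]
Put $\cL=\cO_X(\Delta)\otimes\pi^*M_0$ with $\deg M_0=g-1$. Then $\chi(G,X,\cL)=0$, so the trivial module satisfies (\ref{eff}). But $H^1(X,\cL_M)$ is free for every $M$, however large the gonality of $Y$ is.

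\end{document}
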